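\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,url}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\INC}{\text{\sc inc}}
\newcommand{\JZDEC}{\text{\sc jzdec}}
\newcommand{\ra}{\mathsf{a}}
\newcommand{\rb}{\mathsf{b}}
\newcommand{\rc}{\mathsf{c}}
\newcommand{\nop}{\mathsf{o}}
\newcommand{\any}{\mathrm{true}}
\newcommand{\Mf}{\mathcal{M}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Cb}{\mathbf{C}}
\newcommand{\CanRL}{\mathsf{CanRL}}
\newcommand{\Wr}{\mathbin{\mathrm{Wr}}}
\newcommand{\BS}{\backslash}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\begin{document}

\title{The Equational Theory of Cancellative\\ Residuated Lattices Is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
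\maketitle

\begin{abstract}
We show that the equational theory of cancellative residuated lattices is undecidable, and in fact $\Sigma_1^0$-complete. The same holds for lattice-ordered groups with a conucleus, and for residuated lattices satisfying $x \le 1 \vee x^k$, for each $k \ge 2$. By contrast, lattice-ordered groups and arbitrary residuated lattices both have decidable equational theories. The proof adapts Kuznetsov's encoding of counter machines in commutative action logic, with cancellation taking over the role of Kleene star. Accepting computations give valid inequations. Those given by rejecting computations fail in a single cancellative algebra, which we build from wreath products.
\end{abstract}

\section{Cancellative Residuated Lattices and Their Theory}

Residuated lattices go back to the work of Ward and Dilworth~\cite{WD} on lattices of ideals. Today they serve as a common framework for ordered groups and for the algebras of substructural logics~\cite{JT,GJKO}.

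\begin{definition}
A residuated lattice is a structure $\langle L; \wedge, \vee, \cdot, \BS, /, 1 \rangle$ such that:
\begin{enumerate}
\item $\langle L; \wedge, \vee \rangle$ is a lattice, with order $\le$;
\item $\langle L; \cdot, 1 \rangle$ is a monoid;
\item $b \le a \BS c \iff ab \le c \iff a \le c/b$ for all $a,b,c \in L$.
\end{enumerate}
It is {\em cancellative} if each of the equalities $ac = bc$ and $ca = cb$ implies $a = b$.
\end{definition}

In a residuated lattice the product is monotone and distributes over joins. Cancellative residuated lattices were studied systematically by Bahls, Cole, Galatos, Jipsen, and Tsinakis~\cite{BCGJT}. They form a variety, denoted by $\CanRL$, which is defined within residuated lattices by
\[
(xy)/y = x \qquad\text{and}\qquad y \BS (yx) = x.
\]
The basic examples are lattice-ordered groups ($\ell$-groups), where $a \BS c = a^{-1}c$ and $c/b = cb^{-1}$, and their negative cones. Montagna and Tsinakis~\cite{MT} studied a much wider supply of examples, the images of conuclei on $\ell$-groups.

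We regard the equational theory of a class of residuated lattices as the set of inequations $A \le B$ between terms which hold throughout the class. Equations and inequations are interdefinable, so nothing is lost. In logical terms, the theory of $\CanRL$ is the full Lambek calculus with cut and with the extra axioms $(A \cdot B)/B \vdash A$ and $B \BS (B \cdot A) \vdash A$.

The variety $\CanRL$ has decidable neighbours on both sides. Below it lie the $\ell$-groups, whose equational theory is decidable by Holland and McCleary~\cite{HM}. Above it lie all residuated lattices, where decidability follows from cut elimination~\cite{OK,JT}. Gil-F\'erez, Lauridsen, and Metcalfe~\cite{GLM} came closer from above. They proved decidability for {\em integrally closed} residuated lattices, which are defined by $x \BS x = 1 = x/x$ and include the cancellative ones. For $\CanRL$ itself, the question dates from the first studies of the variety~\cite{JT,BCGJT}. It is a blank entry in Jipsen's table of decidability results~\cite{JipsenTable}, and we are not aware of a later solution.

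We answer the question negatively. The equational theory of each of the following varieties is shown to be $\Sigma_1^0$-complete:
\begin{enumerate}
\item cancellative residuated lattices;
\item $\ell$-groups with a conucleus;
\item residuated lattices satisfying $x \le 1 \vee x^k$, for any fixed $k \ge 2$.
\end{enumerate}

The plan of the proof comes from Kuznetsov's article on commutative action logic~\cite{KuzComm}. There, the instructions of a counter machine are collected in one meet $E$, and a computation spends copies of $E$, which are supplied by Kleene star. A zero test forks a second thread, as in the work of Lincoln et al.~\cite{LMSS}, and this thread uses up the remaining copies of $E$ on dummy instructions. Finally, effective inseparability makes it enough to control two kinds of behaviour of the machine (see also~\cite{KuzACT}). We use all three ideas. Our language has no star, and the copies of $E$ come from a weak contraction law implied by cancellation.

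Contraction-like laws have yielded undecidable equational theories before. The closest results are those of Chvalovsk\'y and Hor\v{c}\'{\i}k~\cite{CH} for $x \le x^2$, and of Galatos and St.\,John~\cite{GS} for a large family of laws over commutative residuated lattices. In a richer signature, there is the recent undecidability theorem for bunched implications~\cite{GJKR}. The main obstacle in our case is the countermodel. Phase spaces and residuated frames, the usual tools, produce complete lattices. The least element of such a lattice is a multiplicative zero, so the algebra is cancellative only if it is trivial. The usual encodings are also unsuitable: an element $z$ which absorbs a counter symbol, $\rb z \le z$, forces $\rb \le 1$. We therefore change both the zero test and the model.

Section~\ref{S:basic} derives the contraction law and recalls conuclei. Section~\ref{S:enc} describes the encoding and treats accepting computations. Section~\ref{S:model} constructs the countermodel for rejecting ones. Section~\ref{S:sigma} draws the conclusions on complexity, and Section~\ref{S:concl} lists questions which remain open.

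\section{Copying Laws and Conuclei}\label{S:basic}

\subsection{Copying by Cancellation}

For $k \ge 2$, the $k$-th {\em copying law} is the inequation
\[
x \le 1 \vee x^k. \tag{$\mathrm{c}_k$}
\]
The proof of the next lemma is a familiar computation from the theory of ordered groups and of ideals.

\begin{lemma}\label{L:copy}
Cancellative residuated lattices satisfy $(\mathrm{c}_k)$ for all $k \ge 2$. In any residuated lattice, $(\mathrm{c}_k)$ implies $(\mathrm{c}_{k^j})$ for all $j \ge 1$.
\end{lemma}

\begin{proof}
Cancellation applies to inequalities as well: $as \le bs$ gives $(a \vee b)s = bs$, and so $a \le b$. For $s = 1 \vee a \vee \ldots \vee a^{k-1}$ we have
\[
as = a \vee \ldots \vee a^k \le s \vee a^k \le (1 \vee a^k)s,
\]
whence $a \le 1 \vee a^k$. The second claim follows by induction on $j$, since $(\mathrm{c}_k)$ gives $a^{k^j} \le 1 \vee a^{k^{j+1}}$.
\end{proof}

Thus, to prove $E \le 1 \vee f$ it is enough to prove $E^N \le f$ for all large $N$.

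\subsection{Models Inside $\ell$-Groups}

An $\ell$-group is a group with a lattice order which is preserved by multiplication on either side. Multiplication then distributes over $\vee$ and $\wedge$. The following construction is standard; see~\cite{MT}.

\begin{lemma}\label{L:conucleus}
Let $H$ be an $\ell$-group and let $C$ be a submonoid of $H$ closed under $\vee$. Suppose that for each $g \in H$ there is a greatest element $\sigma(g)$ of $C$ below $g$. Then $C$, with the order, join, and product of $H$, is a cancellative residuated lattice. The meet of $a$ and $b$ in $C$ is $\sigma(a \wedge b)$, and
\[
a \BS c = \sigma(a^{-1}c), \qquad c/b = \sigma(cb^{-1}).
\]
\end{lemma}

\begin{proof}
For $a \in C$ and $g \in H$, the inequalities $a \le g$ and $a \le \sigma(g)$ are equivalent. This gives the three formulae. A submonoid of a group is cancellative.
\end{proof}

The maps $\sigma$ arising in this way are exactly the {\em conuclei} on $H$, that is, the monotone maps with $\sigma(\sigma(g)) = \sigma(g) \le g$, $\sigma(1) = 1$, and $\sigma(g)\sigma(h) \le \sigma(gh)$. These conditions can be written as finitely many equations.

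\section{Encoding Counter Machines}\label{S:enc}

\subsection{Machines and Their Logs}

We use deterministic counter machines~\cite{Minsky} with three registers $\ra$, $\rb$, $\rc$, which hold natural numbers. A machine $\Mf$ has a finite set of states $Q$, with a starting state $q_S$ and two distinct final states, $q_A$ and $q_R$. Final states have no instructions. Every other state $p$ has exactly one, of one of two kinds.
\begin{itemize}
\item $\INC(p,r,q)$ adds 1 to register $r$ and passes to state $q$.
\item $\JZDEC(p,r,q_0,q_1)$ passes to $q_0$ if $r$ holds 0. Otherwise it subtracts 1 from $r$ and passes to $q_1$.
\end{itemize}
On input $n$, the machine starts in $q_S$ with $n$ in $\ra$ and 0 in the other registers. It {\em accepts} $n$ if it reaches $q_A$, and {\em rejects} $n$ if it reaches $q_R$.

Instead of the values of the registers, we shall store the list of operations performed on them. A {\em log} is a word over the alphabet
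\[
\Delta = \{ \ra^+, \ra^-, \rb^+, \rb^-, \rc^+, \rc^-, \nop \},
\]
where $\nop$ stands for a step which changes no register. Let $\delta_r(w)$ be the number of letters $r^+$ in $w$ minus the number of letters $r^-$.

There are seven {\em tests}. Each test $\tau$ has a base weight $\beta_\tau$, and gives each letter $d \in \Delta$ a weight $\omega_\tau(d) \in \{1,2,3\}$:
\[
\begin{array}{c|c|c}
\tau & \beta_\tau & \omega_\tau(d) \\ \hline
\any & 2 & 2 \\
r = 0 & 2 & 2 - \delta_r(d) \\
r > 0 & 1 & 2 + \delta_r(d)
\end{array}
\qquad (r \in \{\ra,\rb,\rc\}).
\]
We extend $\omega_\tau$ to words additively.

\begin{definition}
A log $w$ {\em passes} the test $\tau$ if $2|w| + 2 \le \beta_\tau + \omega_\tau(w)$.
\end{definition}

Every log passes $\any$. A log $w$ passes $r=0$ exactly when $\delta_r(w) \le 0$, and it passes $r>0$ exactly when $\delta_r(w) \ge 1$.

We split instructions into {\em transitions} $(p,\tau,d,q)$. The instruction $\INC(p,r,q)$ gives the transition $(p,\any,r^+,q)$. The instruction $\JZDEC(p,r,q_0,q_1)$ gives two transitions, $(p,\, r=0,\, \nop,\, q_0)$ and $(p,\, r>0,\, r^-,\, q_1)$.

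The {\em run} of $\Mf$ on $n$ can now be described as a sequence of pairs $(s_t,w_t)$, each consisting of a state and a log. It begins with $s_0 = q_S$ and $w_0 = (\ra^+)^n$. If $s_t$ is not final, there is exactly one transition $(s_t,\tau,d,q)$ such that $w_t$ passes $\tau$, and we put
\[
s_{t+1} = q, \qquad w_{t+1} = w_t d.
\]
By induction, after $t$ steps the machine is in state $s_t$ and register $r$ holds $\delta_r(w_t)$.

\subsection{Encoding Instructions and Tests}

As variables we take the states of $\Mf$, the letters of $\Delta$, one variable $z_\tau$ for each test, and two more variables $u$ and $f$. Words are read as products, the empty word being $1$. For an input $n$, consider the following finite list of {\em conditions}, in which $\tau$ ranges over tests and $d$ over $\Delta$:
\begin{align}
u^{2n+2}\,(\ra^+)^n &\le q_S, \tag{S}\\
u^2\,(p \wedge z_\tau)\,d &\le q && \text{for each transition } (p,\tau,d,q), \tag{I}\\
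u^{\beta_\tau} &\le z_\tau, \tag{T1}\\
u^k\, z_\tau\, d &\le z_\tau && \text{for } 1 \le k \le \omega_\tau(d), \tag{T2}\\
u\, q_A\, \nop &\le q_A, \tag{F1}\\
u^k\, q_A &\le f && \text{for } k = 1,2, \tag{F2}\\
u\,(f/d) &\le f. \tag{F3}
\end{align}
Every condition has the shape $u^k A \le B$, where $k \ge 1$ and $u$ does not occur in $A$ or $B$. (In (T1), $A = 1$.) Let
\[
E_n = u \wedge \bigwedge B/(u^{k-1}A),
\]
with one conjunct for each condition. The inequation assigned to $\Mf$ and $n$ is
\[
E_n \le 1 \vee f. \tag{$*$}
\]
We write $E$ for $E_n$ when $n$ is fixed.

\begin{lemma}\label{L:E}
Fix any valuation in any residuated lattice.
\begin{enumerate}
\item For each condition $u^k A \le B$ in the list, the inequality $E^k A \le B$ is true.
\item If all the conditions are true, then $E$ and $u$ have the same value.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $E \le u$ and $E \le B/(u^{k-1}A)$, we have $E^k A \le E u^{k-1} A \le B$. If $u^k A \le B$ is true, then $u \le B/(u^{k-1}A)$, which gives the second claim.
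\end{proof}

The intended reading is as follows. The main thread of the argument keeps the inequality $E^{2|w|+2}\,w \le p$, where $p$ is the current state and $w$ is the current log. Copies of $E$ accumulate on the left and letters on the right. To use (I), we must also place the {\em same} product below $z_\tau$. This is the job of a second thread, which handles the log with the dummy instructions (T2). That thread can spend at most $\beta_\tau + \omega_\tau(w)$ copies of $E$, so it can account for all $2|w|+2$ of them only if $w$ passes $\tau$. After acceptance, (F1) and (F2) take up surplus copies of $E$, and (F3) erases the log.

\begin{example}
For the log $\ra^+ \rb^+ \ra^-$ the main thread has 8 copies of $E$. The thread for $\ra = 0$ can spend $2+1+2+3 = 8$ copies, and the thread for $\rb > 0$ can spend $1+2+3+2 = 8$. The thread for $\rb = 0$ can spend only $2+2+1+2 = 7$.
\end{example}

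\subsection{From Computations to Valid Inequations}

\begin{theorem}\label{T:accept}
If $\Mf$ accepts $n$, then $(*)$ holds in every residuated lattice which satisfies a copying law. In particular, it holds in $\CanRL$.
\end{theorem}

By Lemma~\ref{L:copy}, such a lattice satisfies $E \le 1 \vee E^N$ for arbitrarily large $N$. Hence the theorem reduces to the following lemma.

\begin{lemma}\label{L:accept}
If $\Mf$ accepts $n$, then for all sufficiently large $N$ the inequation $E^N \le f$ holds in all residuated lattices.
\end{lemma}

\begin{proof}
Throughout this proof the conditions are used with $E$ in place of $u$, as Lemma~\ref{L:E} allows.

{\em The testing thread.} For every log $w = d_1 \ldots d_l$ and every test $\tau$,
\begin{equation}\label{E:test}
E^m w \le z_\tau \qquad\text{whenever}\qquad \beta_\tau + l \le m \le \beta_\tau + \omega_\tau(w).
\end{equation}
Indeed, such an $m$ can be written as $\beta_\tau + k_1 + \ldots + k_l$ with $1 \le k_i \le \omega_\tau(d_i)$. We start from (T1) and apply (T2) with the exponents $k_1, \ldots, k_l$ in turn.

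{\em The main thread.} Along the run of $\Mf$ on $n$ we have
\begin{equation}\label{E:main}
E^{2|w_t|+2}\, w_t \le s_t.
\end{equation}
For $t = 0$ this is (S). Assume it for $t$, and let $(s_t,\tau,d,s_{t+1})$ be the next transition. Since $\beta_\tau \le 2$ and $w_t$ passes $\tau$, we may apply~\eqref{E:test} to $w_t$ with $m = 2|w_t|+2$. So $E^m w_t \le s_t \wedge z_\tau$, and (I) gives
\[
E^{m+2}\, w_t\, d \le E^2 (s_t \wedge z_\tau)\, d \le s_{t+1}.
\]
This is~\eqref{E:main} for $t+1$.

{\em Erasing the log.} Let $w$ be the last log of the run, and let $l = |w|$. By~\eqref{E:main}, $E^{2l+2} w \le q_A$. Applying (F1) $j$ times and then (F2), we get
\[
E^{2l+2+j+k}\, w\, \nop^j \le f \qquad (j \ge 0,\ k \in \{1,2\}).
\]
If $E^m v d \le f$, where $v \in \Delta^*$ and $d \in \Delta$, then $E^m v \le f/d$, and (F3) gives $E^{m+1} v \le f$. Removing all $l+j$ letters in this way, we obtain $E^{3l+2+2j+k} \le f$. Every $N \ge 3l+3$ occurs as such an exponent.
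\end{proof}

\section{A Cancellative Countermodel}\label{S:model}

This section is devoted to the other half of the reduction.

\begin{theorem}\label{T:reject}
There is a cancellative residuated lattice $\Cb$, the image of a conucleus on an $\ell$-group, such that $(*)$ fails in $\Cb$ whenever $\Mf$ rejects $n$.
\end{theorem}

Let $\Sigma = \Delta \cup \{u\}$. For a log $w$, put
\[
\widehat{w} = u^{2|w|+2}\, w \in \Sigma^*.
\]
Words of this form are called {\em balanced}. Note that $\widehat{wd} = u^2\, \widehat{w}\, d$.

We would like to interpret a state $q$ as the join of the balanced words with which the run visits $q$. There are three difficulties. First, a join of words may have further words below it, as $u \le 1 \vee u^2$ shows. Second, $z_\tau$ has to absorb letters without making them negative. Third, $q_A$ is never visited, and there is no least element to serve as the empty join. We overcome the first two in Subsection~\ref{Ss:wreath} and the third in Subsection~\ref{Ss:C}.

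\subsection{Words in Wreath Products}\label{Ss:wreath}

For an $\ell$-group $L$, the wreath product $L \Wr \ZZ$ consists of the pairs $(m,\alpha)$, where $m \in \ZZ$ and $\alpha \colon \ZZ \to L$ is an arbitrary function. We call $m$ the {\em level} of the pair and $\alpha(i)$ its $i$-th {\em entry}. The product and the order are given by
\begin{gather*}
(m,\alpha)(m',\alpha') = \bigl(m+m',\ i \mapsto \alpha(i)\,\alpha'(i+m)\bigr),\\
(m,\alpha) \le (m',\alpha') \iff m < m', \text{ or } m = m' \text{ and } \alpha(i) \le \alpha'(i) \text{ for all } i.
\end{gather*}
This is an $\ell$-group. Elements of different levels are comparable, and within one level joins and meets are computed entrywise. Let $\theta$ be the element of level 1 all of whose entries are the unit of $L$. Then
\begin{equation}\label{E:shift}
(0,\alpha)\,\theta^j\,(0,\alpha') = \bigl(j,\ i \mapsto \alpha(i)\,\alpha'(i+j)\bigr).
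\end{equation}

Let $W = \ZZ \Wr \ZZ$, with entries written additively. We identify an integer $m$ with the element of $W$ of level $m$ whose entries are all zero. Thus $\ZZ$, with its usual order, is a subgroup of $W$. Homomorphisms from $\Sigma^*$ are always monoid homomorphisms.

The next lemma says that joins of balanced words have no unwanted words below them. Its proof records a word by the edges of a walk, as in the Magnus embedding~\cite{Magnus}.

\begin{lemma}\label{L:sep}
Let $X$ be a finite non-empty set of balanced words, and let $v \in \Sigma^*$ be a word outside $X$. Then there is a homomorphism $\varphi \colon \Sigma^* \to W$ such that $\varphi(v) \not\le \bigvee_{x \in X} \varphi(x)$.
\end{lemma}

\begin{proof}
Define a homomorphism $\eta \colon \Sigma^* \to \ZZ$ by $\eta(u) = 1$ and $\eta(d) = -2$ for $d \in \Delta$. It takes the value 2 on all balanced words. If $\eta(v) \ne 2$, then $\eta$ or $-\eta$ serves as $\varphi$. So let $\eta(v) = 2$.

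We view a word $e_1 \ldots e_l$ as a walk on $\ZZ$ starting at 0. Its $j$-th {\em step} is the pair $(\eta(e_1 \ldots e_{j-1}), e_j)$, consisting of a position and a letter. The steps of a balanced word $u^{2l+2} d_1 \ldots d_l$ are
\begin{equation}\label{E:steps}
(0,u),\ (1,u),\ \ldots,\ (2l+1,u),\quad (2l+2,d_1),\ (2l,d_2),\ \ldots,\ (4,d_l).
\end{equation}
They are pairwise distinct.

Given $\pi \colon \ZZ \times \Sigma \to \ZZ$, define $\varphi$ on letters by $\varphi(e) = (\eta(e),\ i \mapsto \pi(i,e))$. For any word $y$, the element $\varphi(y)$ has level $\eta(y)$. Its $0$-th entry is the sum of $\pi$ over the steps of $y$, counted with multiplicity; denote this sum by $\pi(y)$. The images of $v$ and of all $x \in X$ have level 2. So it is enough to find $\pi$ with $\pi(v) > \pi(x)$ for all $x \in X$.

{\em Case 1:} some step occurs in $v$ more than once. Let $\pi$ be 1 on this step and 0 elsewhere. Then $\pi(v) \ge 2$, whereas $\pi(x) \le 1$ for all $x \in X$.

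{\em Case 2:} the steps of $v$ are distinct. Let $\pi$ be $1$ on the steps of $v$ and $-1$ elsewhere. Then $\pi(v) = |v|$, and for $x \in X$ we have $\pi(x) < |v|$ unless $x$ and $v$ have the same set of steps. Suppose that this happens for $x = u^{2l+2} d_1 \ldots d_l$.

The words $x$ and $v$ are different and have equal length. Let $y$ be their longest common prefix. The next steps of $x$ and of $v$ are two different steps at position $\eta(y)$, and both occur in $x$ after the prefix $y$. The last $l$ steps in~\eqref{E:steps} have distinct positions, so $y = u^j$ for some $j \le 2l+1$. Then $x$ continues with $(j,u)$, and $v$ continues with a step $(j,d)$, where $d \in \Delta$. By~\eqref{E:steps}, $j \ge 4$. This step takes $v$ to position $j-2$. But $v$ still has to make the step $(j,u)$, so it must return to position $j$. Since positions increase only by one at a time, $v$ makes the step $(j-1,u)$ a second time. This is a contradiction.
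\end{proof}

A second wreath product provides absorbing elements. It works because multiplication on the left and on the right of $\theta$ affects different entries.

\begin{lemma}\label{L:absorb}
For each homomorphism $\varphi \colon \Sigma^* \to W$ there is a homomorphism $\varphi^\circ \colon \Sigma^* \to W \Wr \ZZ$ such that, for all $v \in \Sigma^*$, $d \in \Delta$, and $k \in \{1,2,3\}$:
\begin{enumerate}
\item $\varphi^\circ(v)$ has level $0$, and its $0$-th entry is $\varphi(v)$;
\item $\varphi^\circ(u^k)\,\theta\,\varphi^\circ(d) \le \theta$;
\item $\varphi^\circ(u)\,\theta^2\,\varphi^\circ(d)^{-1} \le \theta^2$;
\item if $\varphi(u^k d)$ is below the unit of $W$, then $\varphi^\circ(u^k d)$ is below the unit of $W \Wr \ZZ$.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof $W$ is written multiplicatively, and $1$ is its unit. Let $\kappa \in W$ be the join of $1$, $\varphi(u)$, $\varphi(u)^2$, $\varphi(u)^3$, and all $\varphi(d)$ and $\varphi(d)^{-1}$ for $d \in \Delta$. Put $\varphi^\circ(e) = (0,\alpha_e)$ for $e \in \Sigma$, where
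\[
\alpha_u(i) = \begin{cases} \varphi(u) & \text{if } i = 0,\\ \kappa^{-1} & \text{otherwise,} \end{cases}
\qquad
\alpha_d(i) = \begin{cases} \varphi(d) & \text{if } i = 0,\\ \kappa^{-1} & \text{if } i = 1,\\ \kappa & \text{otherwise.} \end{cases}
\]
Observe that $\kappa^{-1} \le \alpha_d(i) \le \kappa$ for all $i$. Elements of level 0 are multiplied entrywise, which gives statement~1.

By~\eqref{E:shift}, statement~2 means that $\alpha_u(i)^k \alpha_d(i+1) \le 1$ for all $i$. For $i = 0$ the left-hand side is $\varphi(u)^k \kappa^{-1} \le 1$. For $i \ne 0$ it is at most $\kappa^{-k}\kappa \le 1$.

In the same way, statement~3 means that $\alpha_u(i) \le \alpha_d(i+2)$ for all $i$. For $i = 0$ this is $\varphi(u) \le \kappa$. For $i \ne 0$ it is $\kappa^{-1} \le \alpha_d(i+2)$.

In statement~4, the $0$-th entry is below 1 by assumption, and every other entry is at most $\kappa^{-k}\kappa \le 1$.
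\end{proof}

We now use all homomorphisms at once. Let $\mathcal{I}$ be the set of homomorphisms $\Sigma^* \to W$, and let
\[
G = (W \Wr \ZZ)^{\mathcal{I}}
\]
be the direct power, an $\ell$-group under the coordinatewise order. We introduce the following notation.
\begin{itemize}
\item For $v \in \Sigma^*$, let $[v] \in G$ have the coordinates $\varphi^\circ(v)$, $\varphi \in \mathcal{I}$. The map $v \mapsto [v]$ is a homomorphism. For a finite non-empty $X \subseteq \Sigma^*$, let $[X] = \bigvee_{x \in X} [x]$.
\item Let $\Theta \in G$ have all coordinates equal to $\theta$.
\item Let $\lambda \in \mathcal{I}$ be the length homomorphism, $\lambda(v) = |v| \in \ZZ$. For $g \in G$, let $\nu(g)$ be the level of the $\lambda$-coordinate of $g$. The map $\nu \colon G \to \ZZ$ is a monotone group homomorphism.
\item For a test $\tau$, let $\psi_\tau \in \mathcal{I}$ be the integer-valued homomorphism with $\psi_\tau(u) = 1$ and $\psi_\tau(d) = -\omega_\tau(d)$. Note that $\psi_\tau \ne \lambda$. Let $Z_\tau \in G$ have $\psi_\tau^\circ(u^{\beta_\tau})$ as its $\psi_\tau$-coordinate and $\theta$ as every other coordinate.
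\end{itemize}

The rest of the proof needs only the following facts about $G$.

\begin{lemma}\label{L:G}
Let $v \in \Sigma^*$, $w \in \Delta^*$, $d \in \Delta$, and let $\tau$ be a test.
\begin{enumerate}
\item\label{G:level} $\nu([v]) = 0$, $\nu(Z_\tau) = 1$, and $[u] \not\le 1$.
\item\label{G:fin} If $\nu(g) \le 0$, then only finitely many words $y$ satisfy $[y] \le g$.
\item\label{G:sep} If $X$ is a finite non-empty set of balanced words and $[v] \le [X]$, then $v \in X$.
\item\label{G:Theta} $[v] \le \Theta$; \ $[u^k]\,\Theta\,[d] \le \Theta$ for $k = 1,2,3$; \ and $[u]\,\Theta^2\,[d]^{-1} \le \Theta^2$.
\item\label{G:Z} $[u^{\beta_\tau}] \le Z_\tau$, and $[u^k]\, Z_\tau\, [d] \le Z_\tau$ for $1 \le k \le \omega_\tau(d)$.
\item\label{G:test} If $[\widehat{w}] \le Z_\tau$, then $w$ passes $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\em Statement~\ref{G:level}.} The values of $\nu$ are read off the definitions. The $0$-th entry of the $\lambda$-coordinate of $[u]$ is a positive integer, so $[u]$ is not below the unit of $G$.

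{\em Statement~\ref{G:fin}.} If $\nu(g) < 0$, there are no such words. If $\nu(g) = 0$, let $\gamma \in W$ be the $0$-th entry of the $\lambda$-coordinate of $g$. Then $[y] \le g$ implies $\lambda(y) \le \gamma$, so $|y|$ is at most the level of $\gamma$. The alphabet is finite, and the claim follows.

{\em Statement~\ref{G:sep}.} Taking $0$-th entries gives $\varphi(v) \le \bigvee_{x \in X} \varphi(x)$ for all $\varphi \in \mathcal{I}$. Now apply Lemma~\ref{L:sep}.

{\em Statement~\ref{G:Theta}.} The first inequality follows by comparing levels. The others are statements~2 and~3 of Lemma~\ref{L:absorb}.

{\em Statement~\ref{G:Z}.} Outside the $\psi_\tau$-coordinate, this follows from statement~\ref{G:Theta}, because $\omega_\tau(d) \le 3$. In the $\psi_\tau$-coordinate the first inequality is an equality. For the second one, the integer $\psi_\tau(u^k d) = k - \omega_\tau(d)$ is at most 0. So statement~4 of Lemma~\ref{L:absorb} gives
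\[
\psi_\tau^\circ(u^k u^{\beta_\tau} d) = \psi_\tau^\circ(u^{\beta_\tau})\,\psi_\tau^\circ(u^k d) \le \psi_\tau^\circ(u^{\beta_\tau}).
\]

{\em Statement~\ref{G:test}.} The $0$-th entries of the $\psi_\tau$-coordinates give the inequality $2|w| + 2 - \omega_\tau(w) \le \beta_\tau$.
\end{proof}

\subsection{The Algebra $\Cb$}\label{Ss:C}

Consider the following subset of $G$:
\[
P = \{\, [X] \mid X \subseteq \Sigma^* \text{ is finite and non-empty} \,\} \cup \{\, g \in G \mid \nu(g) > 0 \,\}.
\]

\begin{lemma}\label{L:P}
The set $P$ is a submonoid of $G$ closed under $\vee$. If some element of $P$ lies below $g \in G$, then there is a greatest such element.
\end{lemma}

\begin{proof}
The empty word gives $1 \in P$. We have $[X][Y] = [XY]$ and $[X] \vee [Y] = [X \cup Y]$. Also $\nu \ge 0$ on $P$. So if one of two elements of $P$ has $\nu > 0$, then so do their product and their join. This proves the first claim.

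If $\nu(g) > 0$, then $g$ itself belongs to $P$. Otherwise the elements of $P$ below $g$ are the $[X]$, where $X$ is a non-empty subset of $Y = \{ y \mid [y] \le g \}$. The set $Y$ is finite by Lemma~\ref{L:G}(\ref{G:fin}). If it is non-empty, $[Y]$ is the required element.
\end{proof}

We denote this greatest element by $g^\flat$, and leave $g^\flat$ undefined if no element of $P$ lies below $g$. Thus $g \mapsto g^\flat$ is a partial conucleus. To make it total, we put further copies of $G$ underneath $P$. A copy of $G$ has no greatest element, so we also equip each element with an explicit upper bound. The need for such an extra group coordinate is suggested by~\cite{GLM}, where every integrally closed residuated lattice is mapped onto an $\ell$-group by double negation.

Let $H$ be the direct product of groups $\ZZ \times G \times G$, ordered as follows:
\[
(m,g,h) \le (m',g',h') \iff h \le h' \text{ and } \bigl( m < m', \text{ or } m = m' \text{ and } g \le g' \bigr).
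\]
This is the direct product of two $\ell$-groups, the lexicographically ordered $\ZZ \times G$ and $G$. Hence it is an $\ell$-group. Put
\[
C = \{\, (m,g,h) \in H \mid g \le h, \text{ and either } m < 0, \text{ or } m = 0 \text{ and } g \in P \,\}.
\]

\begin{lemma}\label{L:C}
The set $C \subseteq H$ satisfies the assumptions of Lemma~\ref{L:conucleus}.
\end{lemma}

\begin{proof}
The unit $(0,1,1)$ is in $C$. Products preserve the requirement $g \le h$. A product of two elements of $C$ has first component 0 only if both factors do, and in that case its second component is in $P$. So $C$ is a submonoid.

The join of $(m,g,h)$ and $(m',g',h')$ is $(m,g,h \vee h')$ if $m > m'$, and it is $(m,g \vee g',h \vee h')$ if $m = m'$. In both cases it belongs to $C$ when its two arguments do.

Now let $(m,g,h) \in H$, and let $(m',g',h')$ range over the elements of $C$ below it. We always have $g' \le h' \le h$.

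If $m < 0$, the greatest of these elements is $(m,\, g \wedge h,\, h)$. Indeed, either $m' < m$, or $m' = m$ and $g' \le g \wedge h$.

Let $m \ge 0$. Put $g_0 = g \wedge h$ if $m = 0$, and $g_0 = h$ if $m > 0$. Among the elements with $m' < 0$, the greatest is $(-1,h,h)$. An element with $m' = 0$ has $g' \in P$ and $g' \le g_0$. If $g_0^\flat$ is undefined, there are no such elements, and the answer is $(-1,h,h)$. Otherwise $(0,g_0^\flat,h)$ belongs to $C$, lies below $(m,g,h)$, and lies above every $(m',g',h')$.
\end{proof}

Let $\Cb$ be the resulting cancellative residuated lattice. It depends neither on the machine nor on the input.

\subsection{From Computations to Refuting Valuations}

For a finite set $X \subseteq \Sigma^*$, put
\[
\langle X \rangle = \begin{cases} (0,[X],\Theta) & \text{if } X \ne \varnothing,\\ (-1,\Theta,\Theta) & \text{if } X = \varnothing. \end{cases}
\]
For $v \in \Sigma^*$, put $\overline{v} = (0,[v],[v])$. All these elements belong to $C$, since $[X] \le \Theta$ by Lemma~\ref{L:G}(\ref{G:Theta}). The map $v \mapsto \overline{v}$ is a homomorphism, and $X \mapsto \langle X \rangle$ is monotone. Lemma~\ref{L:G}(\ref{G:Theta}) also gives, for empty and non-empty $X$ alike,
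\begin{equation}\label{E:move}
\overline{u}^{\,k}\, \langle X \rangle\, \overline{d} \le \langle u^k X d \rangle \qquad (d \in \Delta,\ k = 1,2,3).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:reject}]
Suppose that $\Mf$ rejects $n$, and let $(s_t,w_t)$, $0 \le t \le T$, be its run. For $q \in Q$, let
\[
X_q = \{\, \widehat{w_t} \mid 0 \le t \le T,\ s_t = q \,\}.
\]
These are finite sets of balanced words, and $X_{q_A} = \varnothing$. Define a valuation in $\Cb$ by
\[
e \mapsto \overline{e} \ \ (e \in \Sigma), \qquad
q \mapsto \langle X_q \rangle, \qquad
z_\tau \mapsto (0,Z_\tau,Z_\tau), \qquad
f \mapsto (-1,\Theta^2,\Theta^2).
\]
The value of $z_\tau$ is in $C$ because $\nu(Z_\tau) > 0$. We check that all the conditions are true.

{\em Condition} (S) says that $(0,[\widehat{w_0}],[\widehat{w_0}]) \le \langle X_{q_S} \rangle$. This holds because $\widehat{w_0} \in X_{q_S}$ and $[\widehat{w_0}] \le \Theta$.

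{\em Condition} (I). Take a transition $(p,\tau,d,q)$, and let
\[
Y = \{\, \widehat{w_t} \mid 0 \le t \le T,\ s_t = p, \text{ and } w_t \text{ passes } \tau \,\}.
\]
Let $(m,g,h)$ be the meet of $\langle X_p \rangle$ and $(0,Z_\tau,Z_\tau)$ in $\Cb$. We claim that
\[
(m,g,h) \le \langle Y \rangle.
\]
In any case $g \le h \le \Theta$. If $m < 0$, then $(m,g,h) \le \langle \varnothing \rangle \le \langle Y \rangle$. If $m = 0$, then $X_p \ne \varnothing$, and
\[
g \in P, \qquad g \le [X_p], \qquad g \le Z_\tau.
\]
Since $\nu(g) \le \nu([X_p]) = 0$, we have $g = [V]$ for a finite non-empty set of words $V$. Each word of $V$ lies in $X_p$ by Lemma~\ref{L:G}(\ref{G:sep}), and therefore in $Y$ by Lemma~\ref{L:G}(\ref{G:test}). So $Y \ne \varnothing$ and $g \le [Y]$, which proves the claim.

If $s_t = p$ and $w_t$ passes $\tau$, then the run continues by our transition, that is, $s_{t+1} = q$ and $w_{t+1} = w_t d$. Thus $u^2 Y d \subseteq X_q$. By~\eqref{E:move},
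\[
\overline{u}^{\,2}\,(m,g,h)\,\overline{d} \le \langle u^2 Y d \rangle \le \langle X_q \rangle.
\]

{\em Conditions} (T1) {\em and} (T2) follow from Lemma~\ref{L:G}(\ref{G:Z}).

{\em Condition} (F1) is~\eqref{E:move} for $X = \varnothing$, $k = 1$, and $d = \nop$.

{\em Condition} (F2). The left-hand side is $(-1,[u^k]\Theta,[u^k]\Theta)$. It is below $(-1,\Theta^2,\Theta^2)$ because $[u^k] \le \Theta$.

{\em Condition} (F3). By Lemma~\ref{L:conucleus}, a residual in $\Cb$ lies below the corresponding quotient in $H$. Hence the value of $u\,(f/d)$ is at most
\[
\bigl(-1,\ [u]\Theta^2[d]^{-1},\ [u]\Theta^2[d]^{-1}\bigr).
\]
This is below $(-1,\Theta^2,\Theta^2)$ by Lemma~\ref{L:G}(\ref{G:Theta}).

By Lemma~\ref{L:E}, the value of $E$ is now $(0,[u],[u])$. The value of $1 \vee f$ is $(0,\,1,\,1 \vee \Theta^2)$. Since $[u] \not\le 1$ by Lemma~\ref{L:G}(\ref{G:level}), the inequation $(*)$ is false under this valuation.
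\end{proof}

\section{$\Sigma_1^0$-Completeness}\label{S:sigma}

\subsection{Effective Inseparability}

The countermodel uses finite joins of words, so Theorems~\ref{T:accept} and~\ref{T:reject} say nothing about infinite runs. As in~\cite{KuzComm,KuzACT}, a classical result allows us to ignore the remaining case. Let $\Phi_0, \Phi_1, \ldots$ be a standard enumeration of the partial computable functions, and let
\[
D_0 = \{ n \mid \Phi_n(n) = 0 \}, \qquad D_1 = \{ n \mid \Phi_n(n) = 1 \}.
\]

\begin{prop}\label{P:insep}
Let $D_0 \subseteq D \subseteq \NN$ and $D \cap D_1 = \varnothing$. Then $D$ is undecidable. If $D$ is recursively enumerable, then it is $\Sigma_1^0$-complete under many-one reductions.
\end{prop}

Indeed, $D_0$ and $D_1$ are recursively enumerable and effectively inseparable~\cite[\S 7.7]{Rogers}. A recursively enumerable set which separates such a pair is creative, and hence complete by Myhill's theorem~\cite{Myhill}. This deduction is written out in~\cite[Section~4.2]{KuzComm}.

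Every partial computable function is computed by a 3-counter machine with input and output in $\ra$~\cite{Schroeppel} (see also~\cite[Section~3.1]{KuzComm}). Take such a machine for $n \mapsto \Phi_n(n)$, with halting state $p$. Add two new states $q_A$, $q_R$ and the instruction $\JZDEC(p,\ra,q_A,q_R)$. From now on $\Mf$ is the resulting machine. It accepts all $n \in D_0$ and rejects all $n \in D_1$.

\subsection{Complexity of the Equational Theories}

\begin{theorem}\label{T:range}
Let $\Kc$ be a class of residuated lattices which contains $\Cb$ and satisfies $(\mathrm{c}_k)$ for some $k \ge 2$. Then the equational theory of $\Kc$ is undecidable. If this theory is recursively enumerable, then it is $\Sigma_1^0$-complete.
\end{theorem}

\begin{proof}
Let $D$ be the set of those $n$ for which $E_n \le 1 \vee f$ holds in $\Kc$. The term $E_n$ is computable from $n$, so $D$ is many-one reducible to the equational theory of $\Kc$. In particular, $D$ is recursively enumerable if the theory is. Theorem~\ref{T:accept} gives $D_0 \subseteq D$, and Theorem~\ref{T:reject} gives $D \cap D_1 = \varnothing$. It remains to apply Proposition~\ref{P:insep}.
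\end{proof}

A variety defined by finitely many equations has a recursively enumerable equational theory. The variety $\CanRL$ is of this kind. It contains $\Cb$, and it satisfies $(\mathrm{c}_2)$ by Lemma~\ref{L:copy}. This gives our main result.

\begin{theorem}\label{T:main}
The equational theory of cancellative residuated lattices is $\Sigma_1^0$-complete.
\end{theorem}

All the terms $E_n$ use the same finite set of variables. So the word problem is already unsolvable in a finitely generated free cancellative residuated lattice.

\begin{cor}
The equational theory of $\ell$-groups with a conucleus is $\Sigma_1^0$-complete. For each $k \ge 2$, so is the equational theory of residuated lattices satisfying $x \le 1 \vee x^k$.
\end{cor}

\begin{proof}
Let $\Kc$ be the class of images of conuclei on $\ell$-groups. Translate terms of residuated lattices into terms of $\ell$-groups with $\sigma$: replace each variable $x$ by $\sigma(x)$, and express meets and residuals as in Lemma~\ref{L:conucleus}. An inequation holds in $\Kc$ exactly when its translation holds in all $\ell$-groups with a conucleus. The theory of the latter variety is recursively enumerable, and hence so is that of $\Kc$. Since $\Cb \in \Kc \subseteq \CanRL$, Theorem~\ref{T:range} shows that both theories are $\Sigma_1^0$-complete.

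The variety defined by $(\mathrm{c}_k)$ is finitely based, and it contains $\Cb$ by Lemma~\ref{L:copy}. Theorem~\ref{T:range} applies to it directly.
\end{proof}

\section{Conclusion}\label{S:concl}

Cancellation lets one occurrence of a term stand for arbitrarily many. We have seen that this is enough to run counter machines inside a single inequation, and thus to make the equational theory of $\CanRL$ as hard as that of any finitely based variety can be. In particular, no sound and complete calculus for $\CanRL$ admits an effective, terminating proof search. By Theorem~\ref{T:range}, undecidability extends to every class of cancellative residuated lattices which contains $\Cb$.

Our argument leaves three natural subvarieties untouched.
\begin{enumerate}
\item Is the equational theory of {\em commutative} cancellative residuated lattices decidable? Our encoding collapses there. Condition (T2) gives $Ed \le 1$, so $Ef \le f/d$, and (F3) gives $E^2 f \le f$. Hence $E^2 \le 1$ and $E \le 1$, whatever the machine does.
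\item Is it decidable for {\em integral} cancellative residuated lattices, where $x \le 1$? The copying laws are then trivial, so an undecidability proof along these lines would need another source of copies.
\item Is it decidable for {\em distributive} cancellative residuated lattices? Theorem~\ref{T:accept} still applies. What is missing is a distributive counterpart of the algebra $\Cb$.
\end{enumerate}

\end{document}
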